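\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dBL}{\mathrm{d}_{\mathrm{BL}}}

\begin{document}

\title{Limit theorems for a planar jellium by radial comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give short self-contained proofs of the four limit theorems of Chafaï,
  García-Zelada, and Jung for the planar jellium with uniform background on a
  disc. At every temperature, the planar gas is dominated, up to a harmless
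  factor, by a gas with independent angles whose logarithmic radii form a
  one-dimensional jellium. The low temperature limit then follows from the
  convexity of an explicit function, uniformly up to the integrability
  threshold, and the high temperature limit follows by completing a square. No
  large deviation principle and no theory of equilibrium measures is needed.
  The heavy-tailed and Gumbel laws of the farthest particle are computed
  directly, without a localization theorem or prior results on the Ginibre
  ensemble.
\end{abstract}
\maketitle

\section{Introduction}

A jellium consists of point charges that repel each other and are attracted by
a fixed continuous charge of the other sign. Chafaï, García-Zelada, and Jung
\cite{CGJ} studied the planar case in which this background fills a disc and
the particles may leave the disc. They found the limit of the empirical measure
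at low and at high temperature, and two limit laws for the farthest particle in
the determinantal case. Their macroscopic results rest on the large deviation
theory of \cite{GZ}, and their Gumbel law rests on theorems of Rider
\cite{Rider} and Ameur \cite{Ameur}. This note proves all four results, under
the original hypotheses, by reducing them to computations on the real line.

Below we first introduce the auxiliary gas behind this reduction and then state
the results. Section \ref{se:facts} establishes the comparison between the two
gases. Section \ref{se:proofs} contains the proofs of the theorems, and Section
\ref{se:hist} discusses earlier proofs and the origin of the ingredients.

\subsection{Planar jelliums and radial gases}

Let $\rho$ be the uniform probability measure on
$D_R=\{x\in\CC:|x|\leq R\}$, where $R>0$, and let
$W(x)=\int\log|x-y|\,\dd\rho(y)$. The jellium with $n$ particles, background
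charge $\alpha>0$, and inverse temperature $\beta>0$ is the probability measure
$P_n$ on $\CC^n$ with density
\begin{equation}\label{eq:P}
  \frac{1}{Z_n}\prod_{j<k}|x_j-x_k|^{\beta}\prod_{k=1}^n\ee^{-\alpha\beta W(x_k)},
\end{equation}
provided that the normalizing constant $Z_n$ is finite. We write $\vee$ and
$\wedge$ for maximum and minimum. The \emph{radial gas} is the probability
measure $Q_n$ with density
\begin{equation}\label{eq:Q}
  \frac{1}{Z_n^{\rad}}\prod_{j<k}\bigl(|x_j|\vee|x_k|\bigr)^{\beta}
  \prod_{k=1}^n\ee^{-\alpha\beta W(x_k)}.
\end{equation}
Its interaction has no singularity on the diagonal and does not involve the
angles. We shall see that
\[
  P_n\leq n^{\beta n}Q_n,
\]
with a much smaller factor on configurations that are far from rotation
invariant. Macroscopic deviations cost $\ee^{-c\beta n^2}$, so the factor
$n^{\beta n}$ is negligible at every temperature. It is therefore enough to
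study the moduli under $Q_n$.

\subsection{Model and main results}

The five statements below are those of \cite{CGJ}, with the same numbering. We
let $X_n=(X_{n,1},\ldots,X_{n,n})$ have law $P_n$, and we set
\[
  \mu_x=\frac1n\sum_{k=1}^n\delta_{x_k}\quad(x\in\CC^n)
  \qquad\text{and}\qquad
  M_n=\max_{1\leq k\leq n}|X_{n,k}|.
\]
The bounded-Lipschitz distance, which metrizes weak convergence, is denoted by
$\dBL$. In the theorems $\alpha=\alpha_n$ and $\beta=\beta_n$ depend on $n$,
all limits are taken as $n\to\infty$, and almost sure statements hold for every
coupling of the $X_n$.

\begin{lemma}[Integrability]\label{le:conf}
  The constant $Z_n$ is finite exactly when $\alpha>n-1+2/\beta$.
\end{lemma}

Section \ref{se:le:conf} contains the proof. The hypotheses of each of the four
theorems imply this condition for large $n$, so that $P_n$ is then well defined.

\begin{theorem}[Global limit at low temperature]\label{th:low}
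  Assume that $n\beta_n\to\infty$ and $\alpha_n/n\to\lambda\geq1$. When
  $\lambda=1$, assume also that $\alpha_n>n-1+2/\beta_n$ for large $n$. Let
  $\mu_*$ be the uniform law on $D_{R/\sqrt\lambda}$. Then
  $\dBL(\mu_{X_n},\mu_*)\to0$ almost surely.
\end{theorem}

Section \ref{se:th:low} contains the proof. Note that $\alpha_n$ may approach
the threshold of Lemma \ref{le:conf} arbitrarily fast. Our argument does not
distinguish $\lambda=1$ from $\lambda>1$.

\begin{theorem}[Global limit at high temperature]\label{th:high}
  Assume that $n\beta_n\to\kappa\in(0,\infty)$ and $\alpha_n/n\to\lambda$, where
  $\kappa(\lambda-1)>2$. Then $\dBL(\mu_{X_n},\mu_*)\to0$ almost surely, where
  $\mu_*$ is a probability measure with a positive radial density $\varphi$
  such that, in the sense of distributions on $\CC$,
  \[
    \Delta\log\varphi
    =2\pi\kappa\Bigl(\varphi-\lambda\frac{\mathbf{1}_{D_R}}{\pi R^2}\Bigr).
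  \]
\end{theorem}

Section \ref{se:th:high} contains the proof, including the construction of
$\varphi$. The remaining two results describe the farthest particle when
$\beta=2$.

\begin{theorem}[Heavy-tailed edge]\label{th:edge}
  Assume that $\beta=2$ and $\alpha_n=n+\kappa_n$, where $\kappa_n>0$ and
  $\kappa_n\to\kappa\in(0,\infty)$. Then, for all $t\in\RR$,
  \[
    \PP(M_n\leq t)\longrightarrow
    \begin{cases}
      \prod_{j=0}^\infty\bigl(1-(R/t)^{2(j+\kappa)}\bigr)&\text{if }t>R,\\
      0&\text{if }t\leq R.
    \end{cases}
  \]
\end{theorem}

Section \ref{se:th:edge} contains the proof.

\begin{theorem}[Gumbel edge]\label{th:gumbel}
  Assume that $\beta=2$ and $\alpha_n/n\to\lambda>1$. Put
  $c_n=\log n-2\log\log n-\log(2\pi)$, $C_n=R\sqrt{n/\alpha_n}$, and
  \[
    a_n=\frac{2\sqrt{nc_n}}{C_n},\qquad
    b_n=C_n\Bigl(1+\frac12\sqrt{\frac{c_n}{n}}\Bigr).
  \]
  Then $M_n\to R/\sqrt\lambda$ in probability, and
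  $\PP(a_n(M_n-b_n)\leq t)\to\exp(-\ee^{-t})$ for all $t\in\RR$.
\end{theorem}

Section \ref{se:th:gumbel} contains the proof. Note that the factor $2$ in
$a_n$ is missing from Theorem 1.5 in the arXiv version of \cite{CGJ}, although
it is present in the Ginibre normalization recalled in Section 2.2 there. This
is a misprint: without the factor, the limit is $\exp(-\ee^{-2t})$.

\section{Essential facts on the radial gas}\label{se:facts}

The dilation $x\mapsto x/R$ changes $W$ by an additive constant and reduces all
the statements to $R=1$, which we assume from now on.

\subsection{Logarithmic coordinates}

Newton's formula
\begin{equation}\label{eq:newton}
  \frac1{2\pi}\int_0^{2\pi}\log|x-\ee^{\ii\theta}y|\,\dd\theta=\log(|x|\vee|y|)
\end{equation}
has two immediate consequences. First, Jensen's inequality for the average over
the $n$ angles gives the left inequality in
\begin{equation}\label{eq:ZZ}
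  Z_n^{\rad}\leq Z_n\leq 2^{\beta n^2}Z_n^{\rad},
\end{equation}
the right one being due to $|x-y|\leq2(|x|\vee|y|)$. Second,
$W(x)=\int_0^1\log(|x|\vee r)\,2r\,\dd r=w(\log|x|)$, where
\[
  w(u)=\begin{cases}(\ee^{2u}-1)/2&\text{if }u\leq0,\\ u&\text{if }u\geq0,\end{cases}
  \qquad\text{so that}\qquad w'(u)=\ee^{2u}\wedge1.
\]

Write $x_k=\ee^{u_k+\ii\theta_k}$. Under $Q_n$, the vector $u\in\RR^n$ has
density proportional to
\begin{equation}\label{eq:line}
  \exp\Bigl(\beta\sum_{j<k}u_j\vee u_k
  +\sum_{k=1}^n\bigl(2u_k-\alpha\beta w(u_k)\bigr)\Bigr).
\end{equation}
On the convex cone $K=\{u_1<\cdots<u_n\}$ the first sum is $\sum_k(k-1)u_k$, so
\eqref{eq:line} equals $\ee^{-H(u)}$ with
\begin{equation}\label{eq:H}
  H(u)=\alpha\beta\sum_{k=1}^n\bigl(w(u_k)-p_ku_k\bigr),
  \qquad p_k=\frac{k-1+2/\beta}{\alpha}.
\end{equation}
Thus the increasing rearrangement of $u$ has density proportional to
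$\ee^{-H}\mathbf{1}_K$, and $Z_n^{\rad}=(2\pi)^nn!\int_K\ee^{-H}$.

\subsection{Comparison of the two gases}

We identify $\CC\setminus\{0\}$ with a cylinder through $x=\ee^{u+\ii\theta}$.
For a probability measure $\mu$ on this cylinder, $\xi\in\RR$, and
$\ell\in\mathbb{Z}$, put
\[
  \widehat\mu(\xi,\ell)=\int\ee^{\ii(\xi u+\ell\theta)}\,\dd\mu
  \qquad\text{and}\qquad
  S(\mu)=\sum_{\ell=1}^\infty\frac{1}{2^{\ell+1}\ell}
  \int_\RR|\widehat\mu(\ell\xi,\ell)|^2\frac{\dd\xi}{\pi(1+\xi^2)}.
\]
The quantity $S(\mu)\geq0$ measures the failure of rotation invariance.

\begin{lemma}[Radial comparison]\label{le:comp}
  If $n\geq2$ and $Z_n<\infty$ then, almost everywhere,
  \[
    \frac{\dd P_n}{\dd Q_n}(x)\leq n^{\beta n}\,\ee^{-\beta n^2S(\mu_x)}.
  \]
\end{lemma}

\begin{proof}
  Let $z_{jk}=\ee^{-|u_j-u_k|+\ii(\theta_j-\theta_k)}$, so that
  $|x_j-x_k|=(|x_j|\vee|x_k|)\,|1-z_{jk}|$. By \eqref{eq:ZZ},
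  \[
    \frac{\dd P_n}{\dd Q_n}\leq\ee^{-\beta A}
    \qquad\text{where}\qquad
    A=-\frac12\sum_{j\neq k}\log|1-z_{jk}|.
  \]
  Let $\tau=1-1/n$. For $|z|\leq1$ we have
  $|1-\tau z|^2-\tau|1-z|^2=(1-\tau)(1-\tau|z|^2)\geq0$, hence
  $-\log|1-z|\geq\frac12\log\tau+\sum_{\ell\geq1}\tau^\ell\,\mathrm{Re}(z^\ell)/\ell$.
  Since $z_{kj}=\overline{z_{jk}}$ and $z_{jj}=1$, summing over pairs gives
  \[
    A\geq\frac{n(n-1)}4\log\tau
    +\sum_{\ell=1}^\infty\frac{\tau^\ell}{2\ell}\Bigl(\sum_{j,k}z_{jk}^\ell-n\Bigr).
  \]
  The characteristic function of the Cauchy law is $\ee^{-|t|}$, so
  \[
    \sum_{j,k}z_{jk}^\ell
    =n^2\int_\RR|\widehat{\mu_x}(\ell\xi,\ell)|^2\frac{\dd\xi}{\pi(1+\xi^2)}.
  \]
  Finally $\tau\geq1/2$, $(n-1)\log\tau\geq-1$, and
  $\sum_\ell\tau^\ell/\ell=\log n\geq1/2$. Therefore
  \[
    A\geq n^2S(\mu_x)-\frac n4-\frac n2\log n\geq n^2S(\mu_x)-n\log n.\qedhere
  \]
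\end{proof}

\begin{lemma}[Reduction to the moduli]\label{le:red}
  Assume that $\liminf n\beta_n>0$ and that $Z_n<\infty$ for large $n$.
  \begin{enumerate}
  \item[(a)] Let $T_n:\CC^n\to[0,\infty]$ be measurable. If for each
    $\varepsilon>0$ there is $c>0$ such that
    $Q_n(T_n\geq\varepsilon)\leq\ee^{-c\beta n^2}$ for large $n$, then
    $T_n(X_n)\to0$ almost surely.
  \item[(b)] Let $\mu_*$ be a rotation invariant probability measure on
    $\CC\setminus\{0\}$. If almost surely $\mu_{X_n}(D_r)\to\mu_*(D_r)$ for all
    $r>0$, then $\dBL(\mu_{X_n},\mu_*)\to0$ almost surely.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For every $c>0$, the sequence
  $n^{\beta n}\ee^{-c\beta n^2}=\ee^{-n\beta(cn-\log n)}$ is summable. Lemma
  \ref{le:comp} and the Borel--Cantelli lemma thus give (a). They also give
  $S(\mu_{X_n})\to0$ almost surely, because
  $P_n(S(\mu_x)\geq c)\leq n^{\beta n}\ee^{-c\beta n^2}$.

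  Under the hypothesis of (b), the sequence $(\mu_{X_n})$ is almost surely tight
  on the cylinder, and every limit point $\mu$ satisfies
  $\widehat\mu(\cdot,0)=\widehat{\mu_*}(\cdot,0)$. Dominated convergence gives
  $S(\mu)=0$. By continuity in $\xi$ and by conjugation, it follows that
  $\widehat\mu(\cdot,\ell)=0=\widehat{\mu_*}(\cdot,\ell)$ for all $\ell\neq0$.
  Hence $\mu=\mu_*$.
\end{proof}

\subsection{The determinantal case}

When $\beta=2$ the average over the angles is explicit, as observed by Kostlan
\cite{Kostlan}. Expanding the Vandermonde determinant and using Parseval's
identity, we see that $\prod_{j<k}|x_j-x_k|^2$ averages to
$\sum_\sigma\prod_k|x_k|^{2(\sigma(k)-1)}$, where $\sigma$ runs over
permutations. The terms of this sum differ only by a relabeling. So, for
$\alpha>n$, the variable $M_n^2$ has the law of $\max_kY_k$, where
$Y_1,\ldots,Y_n$ are independent and $Y_k$ has density proportional to
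\begin{equation}\label{eq:Y}
  s^{k-1}\ee^{\alpha(1-s)}\mathbf{1}_{0<s\leq1}+s^{k-1-\alpha}\mathbf{1}_{s>1}.
\end{equation}
Integrating, we get for $y\geq1$
\begin{equation}\label{eq:tail}
  \PP(Y_k>y)=\frac{y^{-(\alpha-k)}}{1+(\alpha-k)I_k}
  \qquad\text{where}\qquad
  I_k=\int_0^1s^{k-1}\ee^{\alpha(1-s)}\,\dd s.
\end{equation}

\section{Proofs}\label{se:proofs}

\subsection{Proof of Lemma \ref{le:conf}}\label{se:le:conf}

\begin{proof}
  By \eqref{eq:ZZ}, $Z_n$ is finite if and only if $\int_K\ee^{-H}$ is. We have
  $0<p_1<\cdots<p_n$. If $p_n<1$, then $\ee^{-H}$ is a product of integrable
  functions of one variable. If $p_n\geq1$, then the integral in $u_n$ diverges
  at $+\infty$. The condition $p_n<1$ is the one in the statement.
\end{proof}

\subsection{Proof of Theorem \ref{th:low}}\label{se:th:low}

The integrability condition says precisely that the convex function $H$ has a
minimizer, and this minimizer is explicit. We show that the ordered moduli stay
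close to it.

\begin{proof}
  Take $n$ large, so that $p_n<1$, and put $v_k=\frac12\log p_k$. Then $v\in K$
  and $w'(v_k)=p_k$. Let $H_0=H-H(v)$. Since $w'$ is Lipschitz with
  $0\leq w''\leq2$,
  \begin{equation}\label{eq:coerc}
    \frac{H_0(u)}{\alpha\beta}
    =\sum_{k=1}^n\int_{v_k}^{u_k}(w'-p_k)
    \geq\sum_{k=1}^n\int_{v_k}^{u_k}(w'-p_k)\frac{w''}{2}
    =\frac14\sum_{k=1}^n\bigl(w'(u_k)-p_k\bigr)^2.
  \end{equation}
  The map $u\mapsto(u+v)/2$ sends $K$ into $K$ and has Jacobian $2^{-n}$, while
  $H_0((u+v)/2)\leq H_0(u)/2$ by convexity. Therefore
  \begin{equation}\label{eq:half}
    \int_K\ee^{-H_0(u)/2}\,\dd u
    \leq\int_K\ee^{-H_0((u+v)/2)}\,\dd u
    \leq2^n\int_K\ee^{-H_0(u)}\,\dd u.
  \end{equation}
  Let $r_1\leq\cdots\leq r_n$ be the ordered moduli and
  $T_n=\frac1n\sum_k(r_k^2\wedge1-p_k)^2$. Then \eqref{eq:coerc} reads
  $H_0\geq\alpha\beta nT_n/4$, and \eqref{eq:half} says that $\ee^{H_0/2}$ has
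  mean at most $2^n$ under the law of the ordered logarithmic moduli of $Q_n$.
  By Markov's inequality,
  \[
    Q_n(T_n\geq\varepsilon)\leq2^n\ee^{-\alpha\beta n\varepsilon/8}.
  \]
  As $\alpha\sim\lambda n$ and $n=o(\beta n^2)$, Lemma \ref{le:red}(a) shows
  that $T_n(X_n)\to0$ almost surely.

  Now $p_k=k/(\lambda n)+o(1)$ uniformly in $k$, so the empirical measure of the
  $p_k$ tends to the uniform law on $[0,1/\lambda]$. Testing against Lipschitz
  functions, we see that almost surely the empirical measure of the
  $|X_{n,k}|^2\wedge1$ has the same limit. This gives
  $\mu_{X_n}(D_r)\to(\lambda r^2)\wedge1=\mu_*(D_r)$ for all $r<1$, and then for
  $r\geq1$ by monotonicity, since $\lambda\geq1$. Lemma \ref{le:red}(b)
  concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:high}}\label{se:th:high}

We use Schauder's fixed point theorem: a continuous map from a nonempty closed
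convex subset of a Banach space into a compact part of that subset has a fixed
point.

\begin{proof}
  \emph{The limit.} Let $\mathcal{C}$ be the set of continuous functions
  $F:[-\infty,+\infty]\to[0,1]$, with the uniform distance. For
  $F\in\mathcal{C}$, let $m_F$ be the probability density on $\RR$ proportional
  to $\ee^{h_F}$, where
  \[
    h_F(u)=2u-\kappa\lambda w(u)+\kappa\int_0^uF.
  \]
  With $\delta=2\wedge(\kappa(\lambda-1)-2)>0$, we have
  $h_F(u)\leq\kappa\lambda/2-\delta|u|$ on $\RR$ and $h_F\geq-\kappa\lambda$ on
  $[0,1]$. Hence $m_F(u)\leq C\ee^{-\delta|u|}$ with $C$ independent of $F$. The
  map sending $F$ to the distribution function of $m_F$ is thus continuous on
  $\mathcal{C}$, by dominated convergence, and its range is equicontinuous on
  $[-\infty,+\infty]$. By the Arzelà--Ascoli and Schauder theorems it has a
  fixed point $F$. Put $m=m_F$ and $\Phi(u)=\int(u\vee v)\,m(v)\,\dd v$. Then
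  $\Phi'=F$, so
  \begin{equation}\label{eq:fix}
    \log m(u)=2u-\kappa\lambda w(u)+\kappa\Phi(u)+\text{constant}.
  \end{equation}
  Let $\mu_*$ be the rotation invariant law under which $\log|x|$ has density
  $m$. Its density is $\varphi(x)=m(\log|x|)/(2\pi|x|^2)$. By \eqref{eq:newton}
  and \eqref{eq:fix},
  \[
    \log\varphi(x)=\kappa\int\log|x-y|\,\dd(\mu_*-\lambda\rho)(y)+\text{constant}.
  \]
  Since $\Delta\log|\cdot|=2\pi\delta_0$, this gives the announced equation.

  \emph{Convergence.} Let $F_n$ be the empirical distribution function of
  $u_1,\ldots,u_n$ and let $T_n=\int_\RR(F_n-F)^2$. Integrate the identity
  $u\vee v=\int(\mathbf{1}_{s\geq0}-\mathbf{1}_{u\leq s}\mathbf{1}_{v\leq s})\,\dd s$
  against $\eta\otimes\eta$, where $\eta=\sum_k\delta_{u_k}-nm$ has total mass
  zero and a finite first moment. The result is
  \[
    2\sum_{j<k}u_j\vee u_k+\sum_ku_k-2n\sum_k\Phi(u_k)+n^2\int\Phi m=-n^2T_n.
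  \]
  Together with \eqref{eq:fix}, this shows that \eqref{eq:line} is proportional
  to
  \[
    \ee^{-\beta n^2T_n/2}\prod_{k=1}^n\ee^{f_n(u_k)}m(u_k)
    \qquad\text{where}\qquad
    f_n(u)=(n\beta-\kappa)\Phi(u)-(\alpha\beta-\kappa\lambda)w(u)-\frac{\beta u}2.
  \]
  Here $|f_n(u)|\leq o(1)(1+|u|)$ uniformly in $u$, and $m$ has exponential
  tails, so $\int f_nm\to0$ and $\int\ee^{f_n}m\to1$. Under $m^{\otimes n}$, the
  mean of $T_n$ is $\frac1n\int F(1-F)<\infty$. Bounding the normalizing
  constant from below by Jensen's inequality under $m^{\otimes n}$, we obtain
  \[
    Q_n(T_n\geq\varepsilon)
    \leq\frac{\ee^{-\beta n^2\varepsilon/2}\bigl(\int\ee^{f_n}m\bigr)^n}
    {\exp\bigl(-\frac{n\beta}2\int F(1-F)+n\int f_nm\bigr)}
    =\ee^{-\beta n^2\varepsilon/2+o(n)}.
  \]
  As $\beta n^2\sim\kappa n$, Lemma \ref{le:red}(a) gives $T_n(X_n)\to0$ almost
  surely. The $F_n$ are monotone and $F$ is continuous, so this forces
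  $F_n\to F$ pointwise, that is, $\mu_{X_n}(D_r)\to\mu_*(D_r)$ for all $r>0$.
  Lemma \ref{le:red}(b) concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:edge}}\label{se:th:edge}

\begin{proof}
  Fix $j\geq0$. Since $s\ee^{1-s}<1$ on $(0,1)$, bounded convergence gives
  \[
    I_{n-j}=\int_0^1(s\ee^{1-s})^{n-j-1}\ee^{(j+1+\kappa_n)(1-s)}\,\dd s
    \longrightarrow0.
  \]
  For $t>1$, formula \eqref{eq:tail} then shows that $\PP(Y_{n-j}>t^2)$ tends to
  $t^{-2(j+\kappa)}$, and that it is at most $t^{-2j}$ for all $n>j$. This bound
  is summable in $j$, so
  \[
    \PP(M_n\leq t)=\prod_{j=0}^{n-1}\bigl(1-\PP(Y_{n-j}>t^2)\bigr)
    \longrightarrow\prod_{j=0}^\infty\bigl(1-t^{-2(j+\kappa)}\bigr).
  \]
  The limit vanishes as $t\downarrow1$, which settles the case $t\leq1$ by
  monotonicity.
\end{proof}

\subsection{Proof of Theorem \ref{th:gumbel}}\label{se:th:gumbel}

\begin{proof}
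  \emph{Localization.} For $1/\lambda<s<1$ we have $s\ee^{\lambda(1-s)}>1$, so
  $I_n\to\infty$ by Fatou's lemma. As $I_k\geq I_n$, formula \eqref{eq:tail}
  gives
  \[
    \PP(M_n>1)\leq\frac{n}{(\alpha-n)I_n}\longrightarrow0.
  \]
  Let $\Gamma_k$ have density $s^{k-1}\ee^{-s}/(k-1)!$ on $(0,\infty)$ and put
  $G_n(y)=\prod_{k=1}^n\PP(\Gamma_k\leq y)$. By \eqref{eq:Y}, the densities of
  $\alpha Y_k$ and $\Gamma_k$ are proportional on $(0,\alpha]$. Hence
  \begin{equation}\label{eq:cond}
    \PP(\alpha M_n^2\leq y)=\PP(M_n\leq1)\,\frac{G_n(y)}{G_n(\alpha)},
    \qquad0<y\leq\alpha.
  \end{equation}

  \emph{Fluctuations.} Fix $t\in\RR$ and let $y=\alpha(b_n+t/a_n)^2$. Then
  $y=n+z\sqrt n$ with $z=\sqrt{c_n}+t/\sqrt{c_n}+O(n^{-1/2}\log n)$, so that
  $z^2=c_n+2t+o(1)\sim\log n$. Let $N$ be a Poisson variable with mean $y$, and
  let $q=n/y$. Since $\PP(\Gamma_k>y)=\PP(N<k)$,
  \[
    \sum_{k=1}^n\PP(\Gamma_k>y)=\sum_{j=1}^nj\,\PP(N=n-j)
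    =\PP(N=n)\sum_{j=1}^\infty jq^j\prod_{i=0}^{j-1}\Bigl(1-\frac in\Bigr).
  \]
  The product lies between $1-j^2/n$ and $1$. Moreover
  $\sum_jjq^j=q(1-q)^{-2}$, $\sum_jj^3q^j\leq6(1-q)^{-4}$, and
  $1-q\sim z/\sqrt n$. The last series in the display is therefore equivalent to
  $n/z^2$. By Stirling's formula,
  $\PP(N=n)\sim(2\pi n)^{-1/2}\ee^{n-y}(y/n)^n\sim(2\pi n)^{-1/2}\ee^{-z^2/2}$.
  The definition of $c_n$ now gives
  \[
    \sum_{k=1}^n\PP(\Gamma_k>y)\sim\sqrt{\frac n{2\pi}}\,\frac{\ee^{-z^2/2}}{z^2}
    \longrightarrow\ee^{-t}.
  \]
  Each term is at most $\PP(N<n)\leq y/(y-n)^2\to0$, by Chebyshev's inequality.
  Thus $G_n(y)\to\exp(-\ee^{-t})$. Since $y\leq\alpha$ for large $n$ and $t$ is
  arbitrary, we also get $G_n(\alpha)\to1$. The Gumbel limit follows from
  \eqref{eq:cond}. It implies the convergence in probability, because
  $a_n\to\infty$ and $b_n\to1/\sqrt\lambda$.
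\end{proof}

\section{Historical comments}\label{se:hist}

In \cite{CGJ}, Theorems \ref{th:low} and \ref{th:high} are obtained by adapting
the Laplace principle of \cite{GZ}, to which the details are referred. When
$\lambda=1$, that argument treats $\log\int\ee^{-\gamma_nW}$ as $o(n\beta_n)$,
where $\gamma_n=\beta_n(\alpha_n-n+1)$. The integral is at least
$2\pi/(\gamma_n-2)$, so this step requires more than the stated hypothesis, as
the example $\beta=2$, $\alpha_n=n+\ee^{-n^2}$ shows. The estimate
\eqref{eq:half} avoids the difficulty because it never evaluates a normalizing
constant.

Other routes to macroscopic limits include Johansson's method \cite{Johansson},
adapted to the plane and to varying $\beta$ in the appendix of \cite{Ameur}, and
the concentration inequalities of \cite{CHM,PG}. They apply to general
potentials, which the present method does not. On the other hand, they go
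through equilibrium measures and the singular Coulomb energy, and they assume
more confinement than is available when $\lambda=1$. Weakly confining potentials
are treated by large deviations on the sphere in \cite{Hardy}. Sharper high
temperature estimates appear in \cite{WZ}, under a tail condition that our
$\varphi$, which decays like a power, does not satisfy.

The ingredients used here have a long history. The Coulomb kernel of a cylinder
splits into the one-dimensional kernel and a remainder with zero angular mean.
This splitting is central to the work of Aizenman, Jansen, and Jung \cite{AJJ}
on quasi one-dimensional systems, which is the closest precedent we know for
Section \ref{se:facts}. Lemma \ref{le:comp} relies on a variant, with a
remainder term and a worse constant, of the inequality
$\prod_{j<k}|1-z_{jk}|\leq n^{n/2}$ of Remak and Bertin \cite{Remak,Bertin}. The
ordering trick \eqref{eq:H} is due to Baxter \cite{Baxter}, and the resulting
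convexity was exploited by Brascamp and Lieb \cite{BL}; see \cite{CGJ1} for the
unconfined one-dimensional jellium. The halving argument \eqref{eq:half} is a
standard device for log-concave densities, see for instance \cite{KM}. Factoring
out the limiting density and applying Jensen's inequality, as in Section
\ref{se:th:high}, is also standard, see \cite{CHM,PG}. What we have not found
elsewhere is the use of these tools to reduce the planar limit theorems, at all
temperatures, to a gas on the line.

The analysis of the farthest particle through Kostlan's independent variables
goes back to Rider \cite{Rider}, and was extended in \cite{CP,BG}. Section
\ref{se:th:edge} is the argument of \cite{CGJ}, shortened by the closed formula
\eqref{eq:tail}. The comparison \eqref{eq:cond} with the Ginibre ensemble is
also taken from \cite{CGJ}, where a direct computation is mentioned as a
possible substitute for \cite{Ameur}. The limit of $G_n$ is Rider's theorem,
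which we reproved to keep the note self-contained.

\begin{thebibliography}{99}

\bibitem{AJJ} M. Aizenman, S. Jansen, and P. Jung, \emph{Symmetry breaking in
  quasi-1D Coulomb systems}, Ann. Henri Poincaré \textbf{11} (2010),
  arXiv:1008.3678.

\bibitem{Ameur} Y. Ameur, \emph{A localization theorem for the planar Coulomb
  gas in an external field}, arXiv:1907.00923.

\bibitem{Baxter} R. J. Baxter, \emph{Statistical mechanics of a one-dimensional
  Coulomb system with a uniform charge background}, Proc. Cambridge Philos. Soc.
  \textbf{59} (1963), 779--787.

\bibitem{Bertin} M.-J. Bertin, \emph{Sur une conjecture de Pohst}, Acta Arith.
  \textbf{74} (1996).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{Some inequalities for Gaussian
  measures and the long-range order of the one-dimensional plasma}, in
  Functional Integration and its Applications, Clarendon Press, 1975.

\bibitem{BG} R. Butez and D. García-Zelada, \emph{Extremal particles of
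  two-dimensional Coulomb gases and random polynomials on a positive
  background}, arXiv:1811.12225.

\bibitem{CGJ} D. Chafaï, D. García-Zelada, and P. Jung, \emph{Macroscopic and
  edge behavior of a planar jellium}, arXiv:1909.00613.

\bibitem{CGJ1} D. Chafaï, D. García-Zelada, and P. Jung, \emph{At the edge of a
  one-dimensional jellium}, arXiv:2012.04633.

\bibitem{CHM} D. Chafaï, A. Hardy, and M. Maïda, \emph{Concentration for Coulomb
  gases and Coulomb transport inequalities}, arXiv:1610.00980.

\bibitem{CP} D. Chafaï and S. Péché, \emph{A note on the second order
  universality at the edge of Coulomb gases on the plane}, arXiv:1310.0727.

\bibitem{GZ} D. García-Zelada, \emph{A large deviation principle for empirical
  measures on Polish spaces: application to singular Gibbs measures}, Ann. Inst.
  Henri Poincaré Probab. Stat. \textbf{55} (2019).

\bibitem{Hardy} A. Hardy, \emph{A note on large deviations for 2D Coulomb gas
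  with weakly confining potential}, Electron. Commun. Probab. \textbf{17}
  (2012).

\bibitem{Johansson} K. Johansson, \emph{On fluctuations of eigenvalues of random
  Hermitian matrices}, Duke Math. J. \textbf{91} (1998).

\bibitem{KM} B. Klartag and V. D. Milman, \emph{Geometry of log-concave
  functions and measures}, Geom. Dedicata \textbf{112} (2005).

\bibitem{Kostlan} E. Kostlan, \emph{On the spectra of Gaussian matrices}, Linear
  Algebra Appl. \textbf{162--164} (1992).

\bibitem{PG} D. Padilla-Garza, \emph{Concentration inequality around the thermal
  equilibrium measure of Coulomb gases}, arXiv:2010.00194.

\bibitem{Remak} R. Remak, \emph{Über Grössenbeziehungen zwischen Diskriminante
  und Regulator eines algebraischen Zahlkörpers}, Compositio Math. \textbf{10}
  (1952).

\bibitem{Rider} B. Rider, \emph{A limit theorem at the edge of a non-Hermitian
  random matrix ensemble}, J. Phys. A \textbf{36} (2003).

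\bibitem{WZ} Z. Wang and X. Zhao, \emph{Uniform partition-function estimates for
  Coulomb modulated energy at all positive temperatures}, arXiv:2609.00867.

\end{thebibliography}

\end{document}
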